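\documentclass[a4paper,12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathfrak P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{R}_t}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\art}{\mathrm{Art}}
\newcommand{\oo}{\mathcal O}
\newcommand{\W}{\mathcal W}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Steinitz classes of tame Galois extensions,\\ two ramified primes at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\rt(k,G)$ be the set of Steinitz classes of the tame Galois extensions of a number field $k$ with group $G$. Cobbe proved that it is a group whenever $G$ is an $A'$-group of odd order, and more precisely that these groups have four properties summarized by the word \emph{good}.

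We give a short proof of this theorem. It rests on one explicit Kummer cocycle, which adds two ramified primes to a given Galois homomorphism, with prescribed inertia group and with product in a prescribed ideal class. The same argument covers all solvable groups of odd order with abelian Sylow subgroups, as well as the dihedral groups $D_n$ with $n$ odd.

\section*{Introduction}

If $K/k$ is an extension of number fields, the $\oo_k$-module $\oo_K$ is the direct sum of a free module and a nonzero ideal. The class of this ideal is the \emph{Steinitz class} $\st(K/k)\in\cl(k)$. For a finite group $G$, the set
\[\rt(k,G)=\{\st(K/k):\ K/k\text{ tame and Galois},\ \gal(K/k)\cong G\}\]
of \emph{realizable classes} is conjectured to be a subgroup of $\cl(k)$. In \cite{Cobbe} this is proved for the groups of odd order in the following family.

\begin{defn}
The $A'$-groups form the smallest family of finite groups which contains the abelian groups and is closed under direct products and under the passage from $Q$ to $H\rtimes Q$, where $H$ is abelian of order prime to $|Q|$.
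\end{defn}

We need very little about them. Recall that an \emph{$A$-group} is a finite group with abelian Sylow subgroups.

\begin{prop}\label{split}
An $A'$-group $G$ is a solvable $A$-group. If $G\neq1$, then $G=H\rtimes Q$, with $H\neq 1$ abelian and $Q$ an $A'$-group (their orders need not be coprime).
\end{prop}

\begin{proof}
Both operations preserve solvability, and each Sylow subgroup of the resulting group is isomorphic to a direct product of Sylow subgroups of the factors. The last assertion follows by induction on the construction of $G$, since $(H\rtimes Q)\times G_2=H\rtimes(Q\times G_2)$.
\end{proof}

Our aim is a simpler proof of the main theorem of \cite{Cobbe} (Theorem 2.23 there): every $A'$-group of odd order is good, in the sense of Definition \ref{good} below. Caputo and Cobbe \cite{CC} later identified $\rt(k,G)$, for these groups, with an explicit subgroup of $\cl(k)$, and we obtain this description too.

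Both papers construct extensions from equivariant characters of an id\`ele class group. The characters must be made trivial on a list of auxiliary id\`eles by a pigeonhole argument, and then extended. Afterwards the Galois group has to be identified, by the Schur--Zassenhaus theorem in \cite{Cobbe} and by the Shafarevich--Weil theorem in \cite{CC}. Here all these steps are replaced by formula (\ref{twist}), which defines a homomorphism to $G$ directly, from the radicals of one element $a$ with $(a)=\P_1\P_2^2$ and of its conjugates. The class of $\P_1\P_2$ is arbitrary, so a single construction suffices and no multiplication lemma for extensions is needed. Direct products are no longer a separate case, and the only class field used is the Hilbert class field.

Several ingredients come from earlier work. The field $Z$ of Lemma \ref{key}, the comparison of its norms with those of a cyclotomic subfield, and the use of $2$ as a unit modulo an odd number occur in \cite{Cobbe}. The group $\W(G)$ and the upper bound of Lemma \ref{upper} are due to McCulloh \cite{McCulloh2} and to Caputo and Cobbe \cite[\S2]{CC}, and versions of our two remarks on exponents are in \cite{Cobbe,CC}. The classes realized by Proposition \ref{lift} were obtained id\`elically in \cite[\S3]{CC}. Kummer theory is the oldest tool in the subject; see \cite{McCulloh1}, \cite{Long} and \cite{Endo}. Our cocycle is the corestriction of a Kummer class, written out in full; passing through an induced module in this way is a standard device for split extensions with abelian kernel (compare \cite{Saltman}). Lemma \ref{descent} generalizes a computation of Cobbe and Monge \cite{CM}, who found a family of solvable $A$-groups which are not $A'$-groups and determined its realizable classes. I have not found the result for all solvable $A$-groups of odd order (Theorem \ref{Agroups}) in the literature.

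The proofs use only elementary group theory and the classical facts stated in Section 1.

\section{Preliminary results}

We fix a number field $k$, put $\Gamma=\gal(\bar k/k)$ and let $\chi:\Gamma\to\hat\Z^*$ be the cyclotomic character. Primes are always finite, and homomorphisms from $\Gamma$ are continuous. The \emph{inertia groups} of a homomorphism $\varphi:\Gamma\to G$ at a prime $\p$ of $k$ are the groups $\varphi(I)$, where $I\subseteq\Gamma$ is the inertia group of a prime of $\bar k$ above $\p$. Their common order is the ramification index $e_\p(\varphi)$. We write $[\mathfrak a]$ for the class of an ideal and $o(\tau)$ for the order of a group element. The letter $l$ denotes a prime number.

\subsection{Steinitz classes}

\begin{teo}[Artin \cite{Artin}]\label{artin}
Let $b\in k^*$ be the discriminant of a $k$-basis of a finite extension $K$, and let $\mathfrak d(K/k)$ be the discriminant ideal. Then $\mathfrak d(K/k)=b\,\mathfrak a^2$ for a fractional ideal $\mathfrak a$, and $\st(K/k)=[\mathfrak a]$.
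\end{teo}

For a divisor $e$ of $|G|$ we set
\[d_G(e)=\frac{|G|}{2}\Bigl(1-\frac1e\Bigr),\]
which is an integer if $e$ is odd. A tame $G$-extension $K/k$ with ramification indices $e_\p$ has discriminant $\prod_\p\p^{2d_G(e_\p)}$. Moreover $\sqrt b\in K$, and $G$ acts on $\sqrt b$ by the sign of the regular permutation representation. So for $|G|$ odd, $b$ is a square in $k$ and
\begin{equation}\label{st}
\st(K/k)=\prod_\p[\p]^{d_G(e_\p)}.
\end{equation}

\subsection{Class field theory and ramification}

For the following standard facts see \cite[Chapters II, VI and VII]{Neukirch} and \cite[Chapter IV]{Serre}. Here $Z\subseteq\bar k$ is any finite extension of $k$.

\begin{enumerate}
\item[(A)] The Hilbert class field gives a homomorphism $\art:\Gamma\to\cl(k)$, which is trivial on inertia groups and sends a Frobenius element at $\p$ to $[\p]$. It maps $\gal(\bar k/Z)$ onto $\norm_{Z/k}\cl(Z)$.
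\item[(B)] Every ray class of $Z$ contains infinitely many primes of absolute degree $1$.
\item[(C)] In a tame Galois extension of $k$, a Frobenius element at a prime above $\p$ acts by conjugation on the inertia group of that prime, which is cyclic, as the $\norm\p$-th power.
\item[(D)] If $a\in Z^*$ and $\P\nmid e$ is a prime of $Z$, the ramification index of $\P$ in $Z(\mu_e,\sqrt[e]a)$ is $e/\gcd(e,v_\P(a))$. If $a\equiv1$ modulo a sufficiently high power of $e$, then $a$ is an $e$-th power in the completion $Z_\P$ for every $\P\mid e$.
\end{enumerate}

\section{Main results}

\subsection{Some groups of ideal classes}

\begin{defn}
For an element $\tau$ of a finite group $G$, let
\[W_G(\tau)=\art\bigl(\{\gamma\in\Gamma:\ \tau^{\chi(\gamma)}\text{ is conjugate to $\tau$ in }G\}\bigr).\]
For $o(\tau)$ odd and for $|G|$ odd, respectively, let
\[V_G(\tau)=W_G(\tau)^{d_G(o(\tau))},\qquad \W(G)=\prod_{\tau\in G}V_G(\tau).\]
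\end{defn}

The set in braces is the stabilizer of the class of $\tau$, when $\Gamma$ acts on conjugacy classes through $\chi$. Hence these are all subgroups of $\cl(k)$. By (A), $W_G(\tau)$ consists of the norms from the subfield of $k(\mu_{o(\tau)})$ fixed by the stabilizer, which is how it is described in \cite{Cobbe,CC}. It depends only on the conjugacy class of $\tau$, and the definition gives
\begin{equation}\label{mono}
W_G(\tau)\subseteq W_G(\tau^j),\qquad W_G(\tau)\subseteq W_{G_1}(\rho(\tau))
\end{equation}
for every integer $j$ and every homomorphism $\rho:G\to G_1$.

\begin{lemma}\label{upper}
If $\tau$ generates an inertia group above $\p$ in a tame $G$-extension of $k$, then $[\p]\in W_G(\tau)$. In particular $\rt(k,G)\subseteq\W(G)$ when $|G|$ is odd.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ be a Frobenius element at $\p$. Since $\p\nmid o(\tau)$, we have $\chi(\gamma)\equiv\norm\p\pmod{o(\tau)}$. So $\tau^{\chi(\gamma)}$ is conjugate to $\tau$ by (C), and $[\p]=\art(\gamma)\in W_G(\tau)$. The inclusion follows from (\ref{st}).
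\end{proof}

\begin{lemma}\label{primary}
If $o(\tau)=ef$, with $e$ and $f$ odd and coprime, then $V_G(\tau)\subseteq V_G(\tau^e)V_G(\tau^f)$. Hence the elements of prime power order suffice in the definition of $\W(G)$.
\end{lemma}

\begin{proof}
The integer $t=d_G(e)+d_G(f)-d_G(ef)$ satisfies $et=(e-1)d_G(f)$ and $ft=(f-1)d_G(e)$. Therefore $t$, and with it $d_G(ef)$, is an integral combination of $d_G(e)$ and $d_G(f)$. Now use (\ref{mono}).
\end{proof}

\begin{lemma}\label{descent}
Let $G=H\rtimes Q$ be an $A$-group of odd order, with $H$ abelian. Then
\[\W(G)=\W(Q)^{|H|}\prod_{\tau\in H\setminus\{1\}}V_G(\tau).\]
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from (\ref{mono}) and $d_G=|H|\,d_Q$. For the other one, by Lemma \ref{primary} it is enough to consider $V_G(\tau)$ for $\tau\in G$ of $l$-power order.

Write $H=H_l\times H_{l'}$, with $H_l$ the $l$-part, and let $Q_l$ be an $l$-Sylow subgroup of $Q$. Then $H_lQ_l$ is a Sylow subgroup of $G$, so it is abelian and equal to $H_l\times Q_l$. After a conjugation, $\tau=hq$ with $h\in H_l$ and $q\in Q_l$.

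Suppose that $\tau^u$ is conjugate to $\tau$ in $G$. Then the same holds in $G/H_{l'}=H_l\rtimes Q$. As $H_l$ centralizes $\tau$, the conjugating element $g$ can be taken in $Q$, and comparing components gives $ghg^{-1}=h^u$ and $gqg^{-1}=q^u$. Thus $W_G(\tau)\subseteq W_G(h)\cap W_Q(q)$. Since $o(\tau)$ equals $o(h)$ or $o(q)$, the group $V_G(\tau)$ lies in $V_G(h)$ or in $V_Q(q)^{|H|}$.
\end{proof}

\subsection{Some extensions with prescribed ramification}

The next lemma contains the whole construction. The homomorphisms in it need not be surjective.

\begin{lemma}\label{key}
Let $H$ be an abelian normal subgroup of a finite group $G$. Let $\varphi:\Gamma\to G$ be unramified at the primes dividing $|G|$, and assume that $H$ and the inertia groups of $\varphi$ generate $G$. Let $T$ be a finite set of primes of $k$, containing those which divide $|G|$ or ramify for $\varphi$.

Given $\tau\in H$ of odd order $e$ and $x\in W_G(\tau)$, there are distinct primes $\p_1,\p_2\notin T$ with $[\p_1\p_2]=x$ and a homomorphism $\varphi':\Gamma\to G$, congruent to $\varphi$ modulo $H$, such that for every inertia group $I\subseteq\Gamma$:
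\begin{enumerate}
\item[(a)] $\varphi'(I)$ is conjugate to $\varphi(I)$, if $I$ lies above neither $\p_1$ nor $\p_2$;
\item[(b)] $\varphi'(I)$ is conjugate to $\langle\tau\rangle$, if $I$ lies above $\p_1$ or $\p_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $H$ by $\gamma\cdot h=\varphi(\gamma)h\varphi(\gamma)^{-1}$, and on $\mathrm{Hom}(\mu_e,H)$ by $(\gamma\xi)(\gamma\zeta)=\gamma\cdot\xi(\zeta)$. Fix an isomorphism $\xi_0:\mu_e\to\langle\tau\rangle$. Let $X$ be its orbit, and let $Z$ be the field fixed by its stabilizer
\[\Delta=\{\gamma\in\Gamma:\ \gamma\cdot\tau=\tau^{\chi(\gamma)}\}.\]

\emph{The primes.} Write $x=\art(\gamma)$, where $\tau^{\chi(\gamma)}$ is conjugate to $\tau$, and hence to $\gamma\cdot\tau$. The conjugating element matters only modulo $H$. So by hypothesis $\sigma\gamma\cdot\tau=\tau^{\chi(\gamma)}$ for some product $\sigma$ of inertia elements at primes not dividing $|G|$. Such a $\sigma$ fixes $\mu_e$ and has $\art(\sigma)=1$. Therefore $\sigma\gamma\in\Delta$ and $\art(\sigma\gamma)=x$. By (A), $x=\norm_{Z/k}(y)$ for some $y\in\cl(Z)$.

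Let $\mathfrak m$ be a power of $e$ as in (D). Using (B), choose a prime $\P_2$ of $Z$ in $y^{-1}$ and then a prime $\P_1$ in the ray class of $\P_2^{-2}$ modulo $\mathfrak m$, both of absolute degree $1$ and lying above distinct primes $\p_2,\p_1\notin T$. Then
\[\P_1\P_2^2=(a),\qquad a\equiv1\pmod{\mathfrak m}.\]
Hence $[\P_1\P_2]=y$, and taking norms gives $[\p_1\p_2]=x$.

\emph{The homomorphism.} Let $\Gamma$ act on the families $\beta=(\beta_\xi)\in(\bar k^*)^X$ by $(\gamma\beta)_{\gamma\xi}=\gamma(\beta_\xi)$. Then
\[\pi:\mu_e^X\to H,\qquad \pi(z)=\prod_{\xi\in X}\xi(z_\xi),\]
is a $\Gamma$-equivariant homomorphism. Since $a\in Z$, the rule $a_{\gamma\xi_0}=\gamma(a)$ defines a $\Gamma$-invariant family $(a_\xi)$. Choose a family $\alpha$ with $\alpha_\xi^e=a_\xi$. Then $\gamma\alpha/\alpha\in\mu_e^X$ for all $\gamma\in\Gamma$, and we define
\begin{equation}\label{twist}
\varphi'(\gamma)=\pi(\gamma\alpha/\alpha)\,\varphi(\gamma).
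\end{equation}
This map is continuous and congruent to $\varphi$ modulo $H$. It is a homomorphism, because $\gamma\delta\alpha/\alpha=(\gamma\alpha/\alpha)\,\gamma(\delta\alpha/\alpha)$. Replacing $\alpha$ by $z\alpha$, with $z\in\mu_e^X$, replaces $\varphi'$ by $\pi(z)^{-1}\varphi'\pi(z)$. So in proving (a) and (b) we may choose $\alpha$ separately for each $I$.

\emph{Proof of} (a). Let $I_\xi$ be the stabilizer in $I$ of $\xi=\gamma\xi_0$. Then $\gamma^{-1}I_\xi\gamma=\gamma^{-1}I\gamma\cap\Delta$ is an inertia group of $\bar k/Z$ above a prime not dividing $a$, so by (D) it fixes an $e$-th root of $a$. Thus $I_\xi$ fixes an $e$-th root $\alpha_\xi$ of $a_\xi$. Choose such a root for one $\xi$ in each $I$-orbit of $X$, and put $\alpha_{\sigma\xi}=\sigma(\alpha_\xi)$ for $\sigma\in I$. This $\alpha$ is fixed by $I$, and with it $\varphi'=\varphi$ on $I$.

\emph{Proof of} (b). The inertia groups above $\p_i$ are conjugate, so we may assume that $I$ belongs to a prime $v$ of $\bar k$ above $\P_i$. As $\p_i\notin T$, we have $\varphi(I)=1$, and $I$ acts trivially on $\mu_e$ and on $X$. Hence
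\[\varphi'(\sigma)=\prod_{\xi\in X}\xi\bigl(\sigma(\alpha_\xi)/\alpha_\xi\bigr)\qquad(\sigma\in I).\]
Since $I\subseteq\Delta$ and $\P_i$ has degree $1$, the whole decomposition group $\Gamma_v$ lies in $\Delta$. If $\gamma(a)$ is not a unit at $v$, then $\gamma^{-1}v$ lies above $\P_i$, so that $\gamma^{-1}\in\Delta\Gamma_v=\Delta$. Therefore $a_\xi$ is a unit at $v$ for every $\xi\neq\xi_0$, and the corresponding factor is trivial by (D). Finally $v_{\P_i}(a)=i\in\{1,2\}$ is prime to $e$. By (D) again, $\sigma(\alpha_{\xi_0})/\alpha_{\xi_0}$ runs through all of $\mu_e$, and so $\varphi'(I)=\xi_0(\mu_e)=\langle\tau\rangle$.
\end{proof}

Let $S$ be a finite set of primes of $k$ containing those dividing $|G|$. We call $\varphi:\Gamma\to G$ \emph{$S$-admissible} if it is unramified at the primes of $S$ and its inertia groups generate $G$. Such a $\varphi$ is surjective and defines a tame $G$-extension $K/k$, whose Steinitz class we denote by $\st(\varphi)$. Every subextension $F\neq k$ of $K/k$ ramifies at some prime outside $S$, since otherwise all the inertia groups would fix $F$.

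\begin{prop}\label{lift}
Let $G=H\rtimes Q$, with $H$ abelian of odd order, and let $S$ be as above. Let $\psi:\Gamma\to Q$ be $S$-admissible, and let $x_\tau\in W_G(\tau)$ for $\tau\in H\setminus\{1\}$. Then $\psi$ lifts to an $S$-admissible $\varphi:\Gamma\to G$ whose ramified primes are those of $\psi$, with unchanged indices, together with two further primes for each $\tau$, having index $o(\tau)$ and product in the class $x_\tau$. If $|G|$ is odd, then
\[\st(\varphi)=\st(\psi)^{|H|}\prod_{\tau\in H\setminus\{1\}}x_\tau^{d_G(o(\tau))}.\]
\end{prop}

\begin{proof}
Regard $\psi$ as a homomorphism to $G$ and apply Lemma \ref{key} once for each $\tau$, taking for $T$ the union of $S$ and the primes ramified so far. The hypotheses persist, because each new homomorphism lifts $\psi$ and is unramified on $S$. The last one, $\varphi$, has the required ramification.

Let $J$ be the group generated by the inertia groups of $\varphi$. Then $JH=G$, so every conjugate of an element $\tau\in H$ is a conjugate by an element of $J$. Since $J$ contains one of these conjugates, it contains $\tau$. Hence $J=G$ and $\varphi$ is $S$-admissible. The formula follows from (\ref{st}).
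\end{proof}

\subsection{Realizable classes for $A'$-groups and related groups}

For groups of odd order, \cite[Definition 2.15]{Cobbe} amounts to the following.

\begin{defn}\label{good}
A group $G$ of odd order is \emph{good} if, for every number field $k$:
\begin{enumerate}
\item $\rt(k,G)$ is a group;
\item $[\p]^{d_G(e_\p)}\in\rt(k,G)$, whenever $e_\p$ is the ramification index of a prime $\p$ in a tame $G$-extension of $k$;
\item in the same situation, $[\p]^{\frac{l-1}2\frac{|G|}{l^r}}\in\rt(k,G)$ if $l^r>1$ is the exact power of $l$ dividing $e_\p$;
\item for every $n\geq1$, each class of $\rt(k,G)$ is realized by a tame $G$-extension in which every nontrivial subextension ramifies at some prime that is unramified in $k(\mu_n)/k$.
\end{enumerate}
\end{defn}

\begin{teo}\label{main}
Let $G$ be an $A'$-group of odd order. Then $G$ is good, and $\rt(k,G)=\W(G)$ for every number field $k$.
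\end{teo}

\begin{proof}
Let $S$ be any finite set of primes containing those dividing $|G|$. We show by induction on $|G|$ that every $x\in\W(G)$ is the Steinitz class of an $S$-admissible homomorphism to $G$. This is clear for $G=1$. Otherwise write $G=H\rtimes Q$ as in Proposition \ref{split}. By Lemma \ref{descent},
\[x=y^{|H|}\prod_{\tau\in H\setminus\{1\}}x_\tau^{d_G(o(\tau))},\qquad y\in\W(Q),\quad x_\tau\in W_G(\tau).\]
By induction $y=\st(\psi)$ for an $S$-admissible $\psi:\Gamma\to Q$, and Proposition \ref{lift} gives an $S$-admissible $\varphi$ with $\st(\varphi)=x$.

Together with Lemma \ref{upper}, this proves $\rt(k,G)=\W(G)$ and property 1. Including the primes dividing $n$ in $S$ gives property 4. By Lemma \ref{upper} and (\ref{mono}), $[\p]^{d_G(f)}\in\W(G)$ for every divisor $f$ of $e_\p$. This contains property 2, and it gives property 3 because
\begin{equation}\label{gcd}
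\frac{l-1}2\,\frac{|G|}{l^r}=\gcd\bigl(d_G(l),d_G(l^r)\bigr).
\end{equation}
Indeed, the quotients of $d_G(l)$ and $d_G(l^r)$ by the left-hand side are the coprime integers $l^{r-1}$ and $1+l+\dots+l^{r-1}$.
\end{proof}

This completes the proof of Cobbe's theorem. We end with three complements.

First, the recursive formulas of \cite[Theorems 2.19 and 2.22]{Cobbe} follow for $A'$-groups of odd order. Lemmas \ref{primary} and \ref{descent}, with (\ref{mono}) and (\ref{gcd}), give for $G=H\rtimes Q$
\[\rt(k,G)=\rt(k,Q)^{|H|}\prod_{l}\ \prod_{\tau\in H_l\setminus\{1\}}W_G(\tau)^{\frac{l-1}2\frac{|G|}{o(\tau)}}.\]
An element of prime power order of $G_1\times G_2$ has the same order as one of its components, so Lemma \ref{primary} and (\ref{mono}) give
\[\rt(k,G_1\times G_2)=\rt(k,G_1)^{|G_2|}\,\rt(k,G_2)^{|G_1|}.\]

Secondly, the definition of $A'$-groups was used only through Proposition \ref{split}. Splittings of the same kind are known for all solvable $A$-groups from the work of Taunt \cite{Taunt}; we include the short argument needed here.

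\begin{teo}\label{Agroups}
Theorem \ref{main} holds for every solvable $A$-group of odd order.
\end{teo}

\begin{proof}
Subgroups of solvable $A$-groups are solvable $A$-groups. So the same induction applies, once we write each such group $G\neq1$ as $H\rtimes Q$ with $H\neq1$ abelian.

Let $F$ be maximal among the abelian normal subgroups of $G$. If $F=G$, take $H=G$. Otherwise let $M/F$ be a minimal normal subgroup of $G/F$; it is an $l$-group for some $l$. Then $M=B\rtimes P$, where $B$ is the prime-to-$l$ part of $F$ and $P$ is an $l$-Sylow subgroup of $M$. As $B$ and $P$ are abelian, $H=[B,P]\subseteq B$ is the commutator subgroup of $M$. It is abelian and normal in $G$, and it is nontrivial by the maximality of $F$. Since $|B|$ and $|P|$ are coprime, $B=H\times C_B(P)$ by \cite[Chapter 5, Theorem 2.3]{Gorenstein}.

Put $Q=N_G(P)$. Then $[B\cap Q,P]\subseteq B\cap P=1$, so $B\cap Q=C_B(P)$ and $H\cap Q=1$. The Frattini argument gives $G=MQ=BQ=HQ$.
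\end{proof}

Lastly we recover the result of \cite[Theorem 2.26]{Cobbe} on the dihedral group $D_n$ of order $2n$, with $n$ odd. For this group the definition of \emph{good} changes in two places. The class in property 2 becomes $[\p]^{d_G(e_\p)-v_\p(c)/2}$, for a suitable $c\in k^*$, independent of $\p$, such that $k(\sqrt c)$ is the quadratic subextension. For $l=2$, the class in property 3 becomes $[\p]^n$.

\begin{teo}
Let $n$ be odd and let $H$ be the cyclic subgroup of order $n$ of $G=D_n$. Then $G$ is good and
\[\rt(k,G)=\cl(k)^n\prod_{\tau\in H}V_G(\tau).\]
\end{teo}

\begin{proof}
Call the right-hand side $R$. Let $K/k$ be a tame $G$-extension and let $b$ be as in Theorem \ref{artin}. A reflection permutes $G$ as a product of $n$ transpositions, so $k_1=k(\sqrt b)$ is the quadratic subextension. We take $c=b^n$.

If $\p$ ramifies in $k_1$, then $e_\p=2$ and $v_\p(b)$ is odd. Otherwise its inertia groups lie in $H$ and $v_\p(b)$ is even. (The parities come from Theorem \ref{artin} for $k_1$.) So the class $[\p]^{d_G(e_\p)-v_\p(c)/2}$ is an $n$-th power in the first case, and an $n$-th power times $[\p]^{d_G(e_\p)}$ in the second. By Lemma \ref{upper} it lies in $R$. By Theorem \ref{artin} the product of all these classes is
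\begin{equation}\label{dihedral}
\st(K/k)=\st(k_1/k)^n\prod_{e_\p\text{ odd}}[\p]^{d_G(e_\p)}.
\end{equation}
Hence $\rt(k,G)\subseteq R$.

Conversely, let $y\in\cl(k)$ and let $S$ be a finite set of primes containing those dividing $2n$. By (B) there are primes $\p,\q\notin S$ with $[\q]=y^{-1}$ and $\p\q^2=(a)$, where $a$ is so close to $1$ at the primes of $S$ that it is a square in their completions. Then $k(\sqrt a)/k$ has discriminant $\p$ and Steinitz class $y$, and it defines an $S$-admissible homomorphism onto the group of order $2$. By Proposition \ref{lift} and (\ref{dihedral}), every class of $R$ is therefore realized by an $S$-admissible homomorphism to $G$.

This proves the equality and properties 1, 2 and 4. Property 3 is clear for $l=2$, and for odd $l$ it follows as before from Lemma \ref{upper}, (\ref{mono}) and (\ref{gcd}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} E.~Artin. Questions de base minimale dans la th\'eorie des nombres alg\'ebriques. In \emph{Alg\`ebre et Th\'eorie des Nombres}, Colloques Internationaux du CNRS 24, pages 19--20. Paris, 1950.

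\bibitem{CC} L.~Caputo and A.~Cobbe. An explicit candidate for the set of Steinitz classes of tame Galois extensions with fixed Galois group of odd order. \emph{Proc. London Math. Soc.}, 2013, doi:10.1112/plms/pds067. arXiv:1111.1850.

\bibitem{Cobbe} A.~Cobbe. Steinitz classes of tamely ramified Galois extensions of algebraic number fields. \emph{J. Number Theory}, 130(5):1129--1154, 2010. Cited with the numbering of arXiv:0910.5080.

\bibitem{CM} A.~Cobbe and M.~Monge. Answer to a question on $A$-groups, arisen from the study of Steinitz classes. arXiv:1109.2065.

\bibitem{Endo} L.~P. Endo. \emph{Steinitz classes of tamely ramified Galois extensions of algebraic number fields}. PhD thesis, University of Illinois at Urbana-Champaign, 1975.

\bibitem{Gorenstein} D.~Gorenstein. \emph{Finite Groups}. Chelsea, 1980.

\bibitem{Long} R.~L. Long. Steinitz classes of cyclic extensions of prime degree. \emph{J. Reine Angew. Math.}, 250:87--98, 1971.

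\bibitem{McCulloh1} L.~R. McCulloh. Cyclic extensions without relative integral bases. \emph{Proc. Amer. Math. Soc.}, 17:1191--1194, 1966.

\bibitem{McCulloh2} L.~R. McCulloh. From Galois module classes to Steinitz classes. Informal report, Oberwolfach, 2002. arXiv:1207.5702.

\bibitem{Neukirch} J.~Neukirch. \emph{Algebraic Number Theory}. Springer, 1999.

\bibitem{Saltman} D.~J. Saltman. Generic Galois extensions and problems in field theory. \emph{Adv. Math.}, 43:250--283, 1982.

\bibitem{Serre} J.-P. Serre. \emph{Local Fields}. Springer, 1979.

\bibitem{Taunt} D.~R. Taunt. On $A$-groups. \emph{Proc. Cambridge Philos. Soc.}, 45:24--42, 1949.

\end{thebibliography}

\end{document}
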